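\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\0}{{\bf 0}}
\newcommand{\1}{{\bf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{maindef}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Axes and automorphisms of code algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary linear code $C$ and non-zero scalars $a,b,c$ define a commutative non-associative algebra $A_C(a,b,c)$, called a code algebra. We work over an algebraically closed field of characteristic zero, with any code for which this algebra is simple. We prove that it is a primitive axial algebra for all but finitely many pairs $(a,b^2/c)$. There are no exceptional pairs when $C$ has constant weight, but there is a simple code algebra of dimension $9$ which is not axial for any fusion law. We find the Peirce decomposition of every $s$-map idempotent. We also determine exactly when a code algebra has more than its obvious automorphisms, and deduce a classification of the code algebras of Jordan type. The known example from the Hamming code belongs to an infinite family coming from the first order Reed--Muller codes.
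\end{abstract}

\section{Introduction}

Axial algebras, due to Hall, Rehren and Shpectorov \cite{HRS1,HRS2}, are commutative algebras generated by semisimple idempotents whose eigenspaces multiply according to a fusion law. They are modelled on the weight two space of a vertex operator algebra (VOA). Code algebras were introduced by Castillo-Ramirez, M\textsuperscript{c}Inroy and Rehren \cite{CMR} as a finite-dimensional counterpart of Miyamoto's code VOAs \cite{Mi}. This paper is about the question of when a code algebra is axial. We consider the algebras with constant structure parameters.

\begin{maindef}
Let $C\subseteq\F_2^n$ be a binary linear code and put $C^*:=C-\{\0,\1\}$ and $\alpha^c:=\alpha+\1$. For $a,b,c$ in a field $\F$, the \emph{code algebra} $A_C(a,b,c)$ has basis $t_1,\dots,t_n$, $e^\alpha$ ($\alpha\in C^*$) and commutative product
\[
t_it_j=\delta_{ij}t_i,\qquad t_ie^\alpha=a\alpha_ie^\alpha,\qquad
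e^\alpha e^\beta=\begin{cases} b\,e^{\alpha+\beta}&\text{if }\beta\ne\alpha,\alpha^c,\\ c\sum_i\alpha_it_i&\text{if }\beta=\alpha,\\ 0&\text{if }\beta=\alpha^c,\end{cases}
\]
where $\alpha_i\in\{0,1\}$ is read in $\F$.
\end{maindef}

Suppose that $abc\neq0$, $C^*\ne\emptyset$ and $C$ has full support. By \cite[Theorem 1]{CMR}, the algebra is then simple unless $C=\{\0,\1,\alpha,\alpha^c\}$. We call a code \emph{admissible} if it has full support, has $C^*\neq\emptyset$, and is not of this form.

The main theorem of \cite{CMR} describes the \emph{small idempotents}, which involve just one codeword $\alpha$, when $C$ has constant weight and $a\ne\frac1{2|\alpha|},\frac1{3|\alpha|}$. It is used there to obtain axial algebras from simplex and first order Reed--Muller codes. Castillo-Ramirez and M\textsuperscript{c}Inroy \cite{CM1} extended the description to all codes, and obtained axial algebras from projective codes generated by an orbit of codewords. Small idempotents fail to be primitive axes along several curves in the plane with coordinates $(a,b^2/c)$; see \cite[Proposition 3.5]{CM1}. So even for a simplex code these results leave infinitely many parameters undecided. Our first theorem removes the hypotheses on the code, and removes all of these curves.

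\begin{mainthm}\label{T1}
Let $C$ be an admissible code and $\F$ an algebraically closed field of characteristic zero. Then $A_C(a,b,c)$, with $abc\ne0$, is a primitive axial algebra for all but finitely many pairs $(a,b^2/c)$.
\end{mainthm}

The fusion law here depends on the algebra, as it does in \cite{CMR,CM1}. One would like to have no exceptions at all. This is true for the codes treated in \cite{CMR}, and false in general. We keep the hypotheses of Theorem \ref{T1} from now on.

\begin{mainthm}\label{T2}
\begin{enumerate}
\item If $C$ has constant weight, then $A_C(a,b,c)$ is a primitive axial algebra for all non-zero $a,b,c$.
\item The simple algebra $A_{\F_2^3}(\frac12,\frac12,1)$ is not generated by its semisimple idempotents.
\end{enumerate}
\end{mainthm}

For these results we need idempotents other than the small ones. The $s$-map of \cite{CMR} attaches idempotents $s(D,v)$ to every constant weight subcode $D$, but their spectrum had been analysed in general only for $\dim D=1$ (see \cite[Section 7.3]{MS}).

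\begin{mainthm}\label{T3}
Let $D$ be any constant weight subcode of $C$. The adjoint of $s(D,v)$ is similar to the direct sum of the companion matrices of the polynomials in Table $\ref{tab}$. Hence $s(D,v)$ is an axis if and only if each of these is square-free. In that case it obeys the fusion law $(\ref{fusion})$, and it is primitive if and only if the first polynomial is the only one vanishing at $1$.
\end{mainthm}

The most interesting fusion laws are the graded ones, since they give automorphisms. The graded small idempotents and their Miyamoto groups were classified in \cite{CM1,CM2}. To control arbitrary graded axes, we study the whole automorphism group. By \cite[Theorem 2]{CMR}, it contains $M{:}\Aut(C)$, where $M$ is the character group of $C$. Write $E_n$ for the even weight code of length $n$.

\begin{mainthm}\label{T4}
We have $\Aut(A_C(a,b,c))=M{:}\Aut(C)$, except when $c=4b^2$ and one of the following holds.
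\begin{enumerate}
\item $C$ is a first order Reed--Muller code of length $n\ge8$ and $a=\frac2n$. Then $M{:}\Aut(C)$ has index $3$ in the automorphism group.
\item $a=\frac12$ and $C$ is obtained from $E_3$, $\F_2^3$ or $E_4$ by repeating some coordinates \textup{(}possibly none\textup{)}, with at least two left unrepeated. Then the automorphism group contains the orthogonal group $O_2(\F)$.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{C1}
$A_C(a,b,c)$ is a primitive axial algebra of Jordan type if and only if $c=4b^2$ and either $C=E_3$ and $a=\frac12$, or $C$ is a first order Reed--Muller code of length $n\geq4$ and $a=\frac2n$.
\end{maincor}

The examples of lengths $3$, $4$ and $8$ are in \cite[Section 5]{CMR}. We do not determine the finite set in Theorem \ref{T1} for a general code; the algebra in Theorem \ref{T2} is the only exception that we know. Note also that \cite{CMR,CM1} allow positive characteristic and some non-constant parameters, which we do not pursue.

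Section \ref{sec:back} fixes notation. In Section \ref{sec:smap}, we prove Theorem \ref{T3} and construct a further family of idempotents. Theorem \ref{T1} and the first part of Theorem \ref{T2} are proved in Section \ref{sec:axial}. Section \ref{sec:aut} shows that the lists in Theorem \ref{T4} and Corollary \ref{C1} are exhaustive. The examples in Section \ref{sec:ex} supply the remaining assertions.

\begin{notation}
Unless we say otherwise, $\F$ is algebraically closed of characteristic zero, $C$ is admissible, $abc\ne0$, $A:=A_C(a,b,c)$ and $\kappa:=b^2/c$. If $\1\notin C$, then terms involving complements are omitted.
\end{notation}

\section{Background}\label{sec:back}

\subsection{Binary linear codes}

We identify a word with its support. Two coordinates are \emph{equivalent} if they agree on every codeword. A coordinate is \emph{unrepeated} if it is equivalent to no other, and a code of full support is \emph{projective} if all its coordinates are unrepeated.

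Put $N:=|C|$, and let $\varepsilon=1$ if $\1\in C$ and $\varepsilon=0$ otherwise. Each coordinate lies in
\[
h:=N/2-\varepsilon
\]
words of $C^*$, and two inequivalent coordinates lie together in $N/4-\varepsilon$ of them. Each word of $C^*$ is the sum of $2h-2$ ordered pairs from $C^*$. Since $C$ is admissible, $h\geq2$.

A code $D$ has \emph{constant weight} $w$ if $D^*\neq\emptyset$ and all its members have weight $w$. On its support, $D$ is then a juxtaposition of copies of a simplex code if $\1\notin D$, and of a first order Reed--Muller code if $\1\in D$ (see \cite{Bo} and \cite[Section 4]{CMR}). So $\supp(D)$ consists of $p$ equivalence classes for $D$, each of size $m$, where
\begin{equation}\label{pm}
(p,m)=\big(|D|-1,\ 2w/|D|\big)\quad\text{or}\quad(p,m)=\big(|D|/2,\ 4w/|D|\big),
\end{equation}
respectively. In particular, an admissible constant weight code has even weight, and it is $E_3$ or $E_4$ if the weight is $2$.

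\subsection{Axial algebras}

A \emph{fusion law} is a set $\mathcal F\subseteq\F$ with a symmetric map $\star:\mathcal F\times\mathcal F\to2^{\mathcal F}$. A non-zero idempotent $x$ is an \emph{$\mathcal F$-axis} if $\ad_x:f\mapsto xf$ is diagonalisable with eigenvalues in $\mathcal F$, and its eigenspaces satisfy $A_\eta A_\theta\subseteq\bigoplus_{\zeta\in\eta\star\theta}A_\zeta$. It is \emph{primitive} if $A_1=\F x$. A \emph{\textup{(}primitive\textup{)} axial algebra} is one generated by (primitive) $\mathcal F$-axes for some $\mathcal F$. Finitely many semisimple idempotents always obey a common finite fusion law, so we call any non-zero semisimple idempotent an \emph{axis}.

A primitive axis has \emph{Jordan type} $\eta\neq0,1$ if its eigenvalues lie in $\{1,0,\eta\}$, $A_0$ is a subalgebra, and the map fixing $A_1\oplus A_0$ and negating $A_\eta$ is an automorphism. This map is its \emph{Miyamoto involution}. An algebra generated by such axes, for one $\eta$, is of \emph{Jordan type}. It is then spanned by such axes \cite[Corollary 1.2]{HRS2}.

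\subsection{Code algebras}

Let $T:=\langle t_1,\dots,t_n\rangle$, $t:=\sum_it_i$ and $t_P:=\sum_{i\in P}t_i$. If $a\neq1$, the $t_i$ are primitive axes of Jordan type $a$ \cite[Section 3]{CMR}. Rescaling the $e^\alpha$ shows that $A$ depends only on $C$, $a$ and $\kappa$.

The group $M:=\mathrm{Hom}(C,\{\pm1\})$ acts on $A$ by automorphisms, with $\chi$ fixing $T$ and multiplying $e^\alpha$ by $\chi(\alpha)$. It is generated by the characters $\chi_i(\alpha):=(-1)^{\alpha_i}$. By \cite[Theorem 3]{CMR}, the bilinear form for which the standard basis is orthogonal, with
\[
(t_i,t_i)=1,\qquad (e^\alpha,e^\alpha)=c/a,
\]
is a \emph{Frobenius form}: every $\ad_x$ is self-adjoint.

For $x\in A$, we write $x=\sum x_it_i+\sum y_\alpha e^\alpha$, with $y_\0=y_\1=0$. We put $x(P):=\sum_{i\in P}x_i$ and $S(x):=\{\alpha:y_\alpha\ne0\}$. Then
\begin{equation}\label{ad}
xt_i=x_it_i+a\sum_{\alpha\ni i}y_\alpha e^\alpha,\qquad
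xe^\alpha=cy_\alpha t_\alpha+ax(\alpha)e^\alpha+b\sum_{\beta\in C^*}y_{\alpha+\beta}e^\beta,
\end{equation}
and $x$ is idempotent if and only if, for all $i$ and all $\alpha\in C^*$,
\begin{equation}\label{idem}
x_i-x_i^2=c\sum_{\beta\ni i}y_\beta^2,\qquad y_\alpha\big(1-2ax(\alpha)\big)=b\sum_{\beta\in C}y_\beta y_{\alpha+\beta}.
\end{equation}

\section{The $s$-map}\label{sec:smap}

Let $D\le C$ have constant weight $w$, with $p$ and $m$ as in (\ref{pm}). Put $\delta=1$ if $\1\in D$ and $\delta=0$ otherwise, and let $h_D:=|D|/2-\delta$. For $v\in\F_2^n$ and $\mu\ne0$, consider the element
\[
s(D,v):=\lambda t_{\supp(D)}+\mu\sum_{\alpha\in D^*}(-1)^{|v\cap\alpha|}e^\alpha
\]
from \cite{CMR}. Set $z:=aw\lambda$ and $\nu:=b\mu$. By (\ref{idem}), it is idempotent exactly when
\begin{equation}\label{smap}
\lambda-\lambda^2=ch_D\mu^2,\qquad 1=2z+(2h_D-2)\nu.
\end{equation}
For a coset $K\neq D$ of $D$ in $C$, let $N_r$ be the number of $\beta\in K-\{\1\}$ with $|\beta\cap\supp(D)|=r$. Below, $r$ runs only over the values with $N_r>0$. If $\delta=0$, define
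\[
q_r:=X-a\lambda r+\nu,\qquad f_K:=\Big(1-\nu\sum_r\frac{N_r}{q_r}\Big)\prod_rq_r.
\]
If $\delta=1$, define $q_w:=X-z+2\nu$, $q_r:=(X-z)q_w-a^2\lambda^2(r-w)^2$ for $r<w$, and
\[
f_K:=\Big(1-\frac{\nu N_w}{q_w}-2\nu(X-z)\sum_{r<w}\frac{N_r}{q_r}\Big)\prod_{r\le w}q_r.
\]

\begin{table}[!htb]
\renewcommand{\arraystretch}{1.4}
\centering\small
\begin{tabular}{c||c|c}
Coset&Polynomial&Multiplicity\\ \hline\hline
$D$&$(X-1)(X-\lambda+z)$&$1$\\
&$X$&$n-pm$\\
&$X-\lambda$&$p(m-1)$\\
&$(X-\lambda)(X-z+(1-\delta)\nu)-\frac{1+\delta}2awc\mu^2$&$p-1$\\
&$X-z+2\nu$&$\delta(p-2)$\\ \hline
$K\ne D$, $\delta=0$&$f_K$&$1$\\
&$q_r$&$N_r-1$\\ \hline
$K\ne D$, $\delta=1$&$f_K$&$1$\\
&$q_r$, for $r<w$&$N_r-1$\\
&$q_w$, if $N_w>0$&$N_w/2-1$\\
&$X-z$&$N_w/2$
\end{tabular}
\caption{Blocks of the adjoint of $s(D,v)$. Rows of multiplicity $0$ are ignored.}\label{tab}
\end{table}

Let $\Sigma_K$ be the set of roots of the polynomials belonging to the coset $K$. The fusion law in Theorem \ref{T3}, which need not be the minimal one, is
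\begin{equation}\label{fusion}
\eta\star\theta:=\bigcup\{\Sigma_{K+K'}:\eta\in\Sigma_K,\ \theta\in\Sigma_{K'}\}.
\end{equation}

\begin{proof}[Proof of Theorem $\ref{T3}$]
Applying an element of $M$, we may take $s=s(D,\0)$. Let $U_K$ be the span of the $e^\beta$ with $\beta\in K\cap C^*$. The algebra is graded by $C/D$, with components $T\oplus U_D$ and $U_K$, $K\ne D$, and $s$ lies in the first of these. So (\ref{fusion}) will follow from the table, as will the criteria for $s$ to be semisimple and primitive. On $U_K$, let $J$ be the map sending every $e^\beta$ to the sum $e^K$ of all of them. If $\delta=1$, let $\Pi e^\beta=e^{\beta^c}$.

We begin with $T\oplus U_D$. The $t_i$ with $i\notin\supp(D)$ give the second row. For $u=\sum_{i\in\supp(D)}u_it_i$, put $\hat u:=\sum_{\alpha\in D^*}u(\alpha)e^\alpha$, so that $su=\lambda u+a\mu\hat u$. If the $u_i$ sum to zero on each class, then $\hat u=0$, giving the third row. If they are constant on each class and have total zero, then
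\[
\sum_{\alpha\in D^*}u(\alpha)t_\alpha=\tfrac14|D|m\,u=\tfrac{1+\delta}2w\,u.
\]
Moreover $J\hat u=0$, and $\Pi\hat u=-\hat u$ if $\delta=1$. Hence
\[
s\hat u=\tfrac{1+\delta}2wc\mu\,u+(z-(1-\delta)\nu)\hat u,
\]
giving the fourth row. On $\langle t_{\supp(D)},e^D\rangle$, the adjoint has the eigenvalue $1$, and by (\ref{smap}) it has trace $\lambda+1-z$. This gives the first row. None of these $2\times2$ blocks is scalar, so each is cyclic. If $\delta=1$, the vectors of $U_D$ fixed by $\Pi$ and killed by $J$ give the fifth row. These subspaces are independent, and their dimensions add up to $n+|D^*|$.

Now let $K\ne D$. By (\ref{ad}), $\ad_s$ acts on $U_K$ as $\Delta+\nu J$, where
\[
\Delta e^\beta=(a\lambda|\beta\cap\supp(D)|-\nu)e^\beta-\delta\nu e^{\beta^c}.
\]
Group the $e^\beta$ according to $r=|\beta\cap\supp(D)|$. Let $e_r$ be the sum of the $r$th group, and $U_r$ the space of combinations of this group with coefficient sum zero. Then $U_K=U\oplus\bigoplus U_r$, where $U$ is the span of the $e_r$, and $J$ kills each $U_r$.

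If $\delta=0$, then $\Delta$ is scalar on $U_r$, with polynomial $q_r$. If $\delta=1$, then $n=2w$ and $\Pi$ exchanges $U_r$ and $U_{2w-r}$. For $r<w$, their sum splits into $N_r-1$ cyclic blocks $\langle u,\Pi u\rangle$ with polynomial $q_r$. The two eigenspaces of $\Pi$ on $U_w$ give the last two rows.

In the same way, $\Delta$ has one block on $U$ for each $q_r$. These polynomials are pairwise coprime, and the component $e_r$, or $e_r+e_{2w-r}$, of $e^K$ is a cyclic vector for its block. So $e^K$ is a cyclic vector for $\Delta$ on $U$. It spans the image of $J$, so it is also cyclic for $\Delta+\nu J$. Finally, as $J$ has rank one, on $U$ we have
\[
\det(X-\Delta-\nu J)=\det(X-\Delta)\big(1-\nu\,\tr(J(X-\Delta)^{-1})\big).
\]
A one-dimensional block contributes $N_r/q_r$ to the trace and a two-dimensional block contributes $2N_r(X-z)/q_r$. So this determinant is $f_K$.
\end{proof}

\begin{remark}
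The calculation does not use the products $e^\beta e^\gamma$ with $\beta,\gamma\notin D$, so their coefficients may be arbitrary. For $D=\langle\alpha\rangle$ and $C$ of constant weight, we recover the eigenvalues $1,0,\lambda,\lambda-\frac12,\frac14\pm b\mu$ of \cite[Theorem 4]{CMR}.
\end{remark}

\subsection{Split idempotents}

The first equation in (\ref{idem}) is unchanged when $x_i$ is replaced by $1-x_i$. This gives more idempotents involving a single codeword. Write $\alpha\in C^*$ as a disjoint union $P\cup Q$, where $|\alpha|=w$ and $0\le q:=|Q|<w/2$. Put
\[
u:=\frac{a^{-1}-w}{w-2q},\qquad c\mu^2=\frac{1-u^2}4,\qquad x:=\frac{1+u}2t_P+\frac{1-u}2t_Q+\mu e^\alpha.
\]
Then $2ax(\alpha)=1$, so $x$ is an idempotent. We call it a \emph{$q$-split idempotent}. The case $q=0$ gives the small idempotents, for which the next result is in \cite{CM1}.

\begin{proposition}\label{split}
The idempotent $x$ is a primitive axis provided that $u^2\ne1$ and the following hold.
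\begin{enumerate}
\item If $q=0$, then $u\ne2$. If $q>0$, then $u\neq0$ and $(1-u^2)(1-aw)\ne\frac14,-2$.
\item For all $\beta\in C^*-\{\alpha,\alpha^c\}$,
\[
d_\beta:=a^2\big(x(\beta)-x(\alpha+\beta)\big)^2+\kappa(1-u^2)\neq0,\tfrac94.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The vectors $e^{\alpha^c}$ and $t_i$, $i\notin\alpha$, have eigenvalue $0$. The differences $t_i-t_j$ within $P$, or within $Q$, have eigenvalues $\frac{1\pm u}2\ne1$. On $\langle e^\beta,e^{\alpha+\beta}\rangle$, the adjoint has matrix
\begin{equation}\label{pair}
\begin{pmatrix}ax(\beta)&b\mu\\ b\mu&ax(\alpha+\beta)\end{pmatrix},
\end{equation}
with eigenvalues $\frac14\pm\frac12\sqrt{d_\beta}$. There remains $\langle t_P,t_Q,e^\alpha\rangle$, which contains $x$. If $q=0$, the eigenvalues there are $1$ and $\frac u2$. If $q>0$, the trace is $\frac32$ and the determinant is $\frac14(1-u^2)(1-aw)$, so the characteristic polynomial is
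\[
(X-1)\big(X^2-\tfrac12X+\tfrac14(1-u^2)(1-aw)\big).
\]
Under our hypotheses, every block has distinct eigenvalues and $1$ occurs only once.
\end{proof}

For $q=0$, the conditions $u^2\ne1$ and $u\ne2$ say that $aw\ne\frac12,\frac13$. If $a=1$ and $q>0$, then $u=\frac{1-w}{w-2q}$ and
\begin{equation}\label{aone}
(1-u^2)(1-aw)\geq\frac{(2w-3)(w-1)}{(w-2)^2}>2,
\end{equation}
so only the conditions on the $d_\beta$ need checking.

\section{Code algebras as axial algebras}\label{sec:axial}

Let $B$ be the subalgebra of $A$ generated by all its primitive axes.

\begin{lemma}\label{gen}
Suppose that the sets $S(x)$, for $x$ a primitive axis, together span $C$. If $a=1$, suppose also that for any two distinct equivalent coordinates $i,j$ there is a primitive axis with $x_i\ne x_j$. Then $B=A$.
\end{lemma}
\begin{proof}
The subalgebra $B$ is $M$-invariant, and the isotypic components of $M$ are $T$ and the lines $\F e^\alpha$. So $B$ contains the component in $T$ of each primitive axis, and $S:=\{\alpha\in C^*:e^\alpha\in B\}$ spans $C$. The set $S$ is closed under those sums which lie in $C^*$. If it contains no complementary pair, then $S\cup\{\0\}$ is a subcode. If $\alpha,\alpha^c\in S$, then $\beta^c=\alpha^c+(\alpha+\beta)\in S$ for every other $\beta\in S$, so $S\cup\{\0,\1\}$ is a subcode. In both cases $S=C^*$.

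If $a\neq1$, the $t_i$ are primitive axes and we are done. If $a=1$, note that $B$ contains every $t_\alpha=c^{-1}(e^\alpha)^2$. So the subalgebra $B\cap T$ of $T\cong\F^n$ separates all coordinates and vanishes at none. Hence it equals $T$.
\end{proof}

\subsection{Arbitrary codes}

We first obtain an axis involving every codeword, by deforming from the degenerate algebra with $c=0$. We use the well-known fact that an idempotent without the eigenvalue $\frac12$ is a simple solution of $x^2=x$; see, for example, \cite{KT}.

\begin{lemma}\label{deform}
Let $\F=\mathbb C$ and let $a_0>0$ be real. For all real $(a,c)$ sufficiently close to $(a_0,0)$ with $c>0$, the algebra $A_C(a,1,c)$ has a primitive axis $x$ with $S(x)=C^*$.
\end{lemma}
\begin{proof}
In the real algebra $A_C(a_0,1,0)$, the element $x^0:=\frac1{2h-2}\sum_{\alpha\in C^*}e^\alpha$ is idempotent. Its adjoint maps the whole algebra into the span of the $e^\alpha$. On this span it acts as $(J-I-\varepsilon\Pi)/(2h-2)$, where $J$ is the all-ones matrix and $\Pi$ is complementation. So $1$ is a simple root of its characteristic polynomial, and all the other roots are real and at most $0$.

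In particular, the derivative $2\,\ad_{x^0}-I$ of $x\mapsto x^2-x$ is invertible. By the implicit function theorem, for $(a,c)$ near $(a_0,0)$ there is a real idempotent $x$ of $A_C(a,1,c)$ near $x^0$. By continuity, $S(x)=C^*$ and $1$ remains a simple root. When $c>0$, the Frobenius form is positive definite, so the self-adjoint map $\ad_x$ is diagonalisable.
\end{proof}

The lemma only concerns a thin set of real parameters. However, every curve on which a small idempotent fails has an arc in this set.

\begin{proof}[Proof of Theorem $\ref{T1}$]
Normalise $b=1$, and let $Z$ be the set of $(a,c)\in(\F^\times)^2$ for which $B\ne A$. Put $d=\dim A$. If $B=A$, then $A$ is spanned by the products of length at most $2^d$ in some $d$ primitive axes. So $Z$ is defined by a first order formula in the language of fields, which depends only on $C$. By quantifier elimination for algebraically closed fields, $Z$ is constructible, and whether it is finite does not depend on $\F$. We take $\F=\mathbb C$.

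For a small idempotent on a word $\alpha$ of weight $w$, we have
\[
d_\beta=\frac{(2|\alpha\cap\beta|-w)^2}{4w^2}+\frac{2aw-1}{ca^2w^2}.
\]
So, by Proposition \ref{split} and Lemma \ref{gen}, $Z$ lies in the union of the line $a=1$ and finitely many irreducible curves of the form
\begin{equation}\label{curves}
a=\frac1{2w},\qquad a=\frac1{3w},\qquad c=R\,\frac{2aw-1}{a^2},
\end{equation}
where $w$ is a positive integer and $R\in\mathbb Q^\times$. A constructible subset of an irreducible curve is finite or cofinite. So it suffices to find infinitely many points of $(\F^\times)^2-Z$ on each of these curves.

Each curve in (\ref{curves}) has a real arc with $c>0$ which tends to $(\frac1{2w},0)$ or $(\frac1{3w},0)$. For the third type, we let $a$ approach $\frac1{2w}$ from the side determined by the sign of $R$. Near the end of this arc $a\ne1$, and Lemmas \ref{deform} and \ref{gen} give $B=A$.

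Finally, let $a=1$. For all but finitely many $c$, all small and all $1$-split idempotents are primitive axes, by Proposition \ref{split} and (\ref{aone}). Two distinct equivalent coordinates $i,j$ lie together in $h\ge2$ words of $C^*$, so one of these words has weight at least $3$. Its $1$-split idempotent with $Q=\{i\}$ has $x_i\ne x_j$. Now Lemma \ref{gen} applies.
\end{proof}

\subsection{Constant weight codes}

In this subsection, $C$ has constant weight $w$ and $\omega:=aw$. Any two words of $C^*$ which are neither equal nor complementary meet in $w/2$ places. So $d_\beta=\kappa(2\omega-1)/\omega^2$ for a small idempotent, and all small idempotents are primitive axes unless
\begin{equation}\label{bad}
\omega=\frac12,\qquad\omega=\frac13,\qquad\text{or}\qquad\kappa=\frac{9\omega^2}{4(2\omega-1)}.
\end{equation}
In these cases we turn to subcodes of dimension two. Call a root $\rho$ of
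\begin{equation}\label{rho}
(\rho-2\omega)^2=2\kappa(\rho-1)
\end{equation}
\emph{good} if
\[
\rho\notin\{0,\ 2\omega,\ 1-\omega,\ \tfrac32\omega\},\qquad (1-2\omega+\tfrac12\rho)^2+\omega(\rho-1)\neq0,
\]
and, when $N>4$, also $\rho\notin\{\frac76\omega,\frac92\omega,\omega\}$.

\begin{lemma}\label{good}
If $(\ref{rho})$ has a good root, then each $\alpha\in C^*$ lies in $S(x)$ for some primitive axis $x$.
\end{lemma}
\begin{proof}
Choose a two-dimensional subcode $D$ containing $\alpha$ but not $\1$. The values $\lambda=1/\rho$, $z=\omega/\rho$ and $\nu=\frac12-z\ne0$ solve (\ref{smap}), and $\lambda\neq1$. We apply Theorem \ref{T3}. The first polynomial has distinct roots since $\rho\ne1-\omega$. The fourth is
\[
(X-\lambda)(X-2z+\tfrac12)-\tfrac14z(1-\lambda).
\]
Its value at $1$ is $(1-\lambda)(\frac32-\frac94z)$ and its discriminant is $(\lambda-2z+\frac12)^2+z(1-\lambda)$. Both are non-zero as $\rho$ is good.

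Other cosets occur only if $N>4$. If $\1\notin K$, then $N_{3w/4}=4$, and the blocks are linear with roots $\frac74z-\frac12$ and $\frac32-\frac94z$. If $\1\in K$, then $N_{w/2}=3$, and the blocks are linear with roots $\frac32z-\frac12$ and $1-\frac32z$. None of these roots is $1$.
\end{proof}

\begin{lemma}\label{nothalf}
If $(\ref{bad})$ holds and $\omega\ne\frac12$, then $(\ref{rho})$ has a good root.
\end{lemma}
\begin{proof}
Note that $2\omega$ is not a root. First let $\omega=\frac13$, so that $1-\omega=2\omega$. The values of $3(\rho-1)$ at the two roots have product $1$. At a root which is not good, the value is one of
\[
-3,\quad-2,\quad-\tfrac{11}6,\quad\pm\tfrac32,\quad-7\pm2\sqrt6.
\]
All these have absolute value greater than $1$, so one of the roots is good.

Now let $\kappa=9\omega^2/(4(2\omega-1))$. Put $\theta:=2-1/\omega\neq0$ and $W:=\rho/\omega-2$. The two values $W,W'$ given by (\ref{rho}) satisfy
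\[
WW'=-\tfrac92,\qquad \theta(W+W')=\tfrac92.
\]
A root which is not good satisfies at least one of
\begin{enumerate}
\item[(i)] $W\in\{-2,-1,-\frac56,-\frac12,\frac52\}$,
\item[(ii)] $W+\theta=-1$,
\item[(iii)] $H(W):=(1-\theta+\frac12W)^2+W+\theta=0$.
\end{enumerate}
Suppose that neither root is good.

If $W$ satisfies (i), then $W'$ is $\frac94,\frac92,\frac{27}5,9$ or $-\frac95$, respectively. In each case $W'+\theta$ is a positive rational (in the last, $\theta=\frac{45}7$). So $W'$ satisfies none of (i)--(iii), a contradiction.

If $W$ satisfies (ii), eliminating $\theta$ gives $2W^2(W+1)=9$. This cubic is irreducible over $\mathbb Q$, so $W^2\neq-\frac92$ and $W'\ne W$. Hence $H(W')=0$. But $W'=-W(W+1)$, so
\[
0=H(W')=\big(2+\tfrac12W-\tfrac12W^2\big)^2-(W+1)^2.
\]
Then $W$ is a root of a rational quadratic, a contradiction.

So $H(W)=H(W')=0$. If $W\ne W'$, they are the two roots of
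\[
4H(X)=X^2+4(2-\theta)X+4(\theta^2-\theta+1).
\]
Their sum and product give $8\theta^2-16\theta-9=0$ and $8\theta^2-8\theta+17=0$, which have no common solution. If $W=W'$, then $W^2=-\frac92$ and $\theta=-\frac12W$, so $H(W)=\frac12(5W-7)\ne0$.
\end{proof}

The case $\omega=\frac12$ needs one idempotent which is neither split nor from the $s$-map.

\begin{lemma}\label{E3}
Let $C=E_3$, $a=\frac14$ and $\kappa\in\{-\frac12,-\frac14,-\frac18,-1\pm\frac12\sqrt3\}$. Then there is a primitive axis $x$ with $S(x)=C^*$.
\end{lemma}
\begin{proof}
Normalise $b=1$. Put $k:=1-16\kappa\in\{9,5,3,17\mp8\sqrt3\}$, and view it in the ring of integers of $\mathbb Q_2(\sqrt3)$, with the valuation normalised so that $2$ has valuation $1$. By Hensel's lemma, $ku(2u-1)=1$ has a root $u$ in this ring which is a unit. Like $k$, it is congruent to an odd integer modulo $8$. Embed the number field $\mathbb Q(k,u)$ in $\F$ over $\mathbb Q(k)$, and set
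\[
r:=2u,\quad\xi:=\tfrac12(2+r)(1-r),\quad\zeta:=\tfrac18(2-r)(1+r),\quad y^2=\tfrac12\zeta(1-\xi).
\]
We have $kr(r-1)=2$ and $k\neq1$, so $r\neq0,\pm1,2$ and $y\zeta\neq0$. Also $c\zeta=2r(1-r)$ and $cy^2=\frac12r^2(1-r^2)$. Hence, by (\ref{idem}),
\[
x:=\xi(t_1+t_2)+r^2t_3+y(e^{101}+e^{011})+\zeta e^{110}
\]
is idempotent. The algebra is the sum of two $\ad_x$-invariant subspaces, with bases $t_1-t_2$, $y(e^{101}-e^{011})$ and $t_1+t_2$, $t_3$, $y(e^{101}+e^{011})$, $\zeta e^{110}$. The corresponding matrices are
\[
\begin{pmatrix}\xi&cy^2\\ \frac14&\frac12-2\zeta\end{pmatrix},\qquad
\begin{pmatrix}\xi&0&cy^2&c\zeta^2\\0&r^2&2cy^2&0\\ \frac14&\frac14&\frac12&\zeta\\ \frac12&0&1-\xi&\frac12\xi\end{pmatrix}.
\]
The characteristic polynomial of the first takes the value $\frac12r(r+1)\neq0$ at $1$. Its discriminant is $\frac1{16}(r-1)(r^3+7r^2-8r-16)$, which is non-zero because the last factor has valuation $2$. The second has characteristic polynomial $\frac1{64}(X-1)\Phi(4X)$, where
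\begin{align*}
\Phi(Y)=Y^3&-(4-3r+r^2)Y^2+(4-8r+9r^2-4r^3-5r^4)Y\\&-4r^2(1-r)(2-3r-3r^2).
\end{align*}
The coefficients of $\Phi$ have valuations $0$, $1$, $3$ and at least $6$. By the Newton polygon, its roots have valuations $1$, $2$ and at least $3$, so they are distinct. Finally, $\Phi(4)=16(1+r)(1+3u^2-4u^3-12u^4)$ is non-zero, since the last factor is $4$ modulo $8$.
\end{proof}

\begin{lemma}\label{half}
If $\omega=\frac12$, then each $\alpha\in C^*$ lies in $S(x)$ for some primitive axis $x$.
\end{lemma}
\begin{proof}
Equation (\ref{rho}) has the root $\rho=1+2\kappa$. It is good unless
\begin{equation}\label{list}
\kappa\in\{-\tfrac12,-\tfrac14,-\tfrac18,-1\pm\tfrac12\sqrt3\},\quad\text{or}\quad N>4\text{ and }\kappa\in\{-\tfrac5{24},\tfrac58\}.
\end{equation}
By Lemma \ref{good}, we may assume (\ref{list}). Lemma \ref{E3} deals with $C=E_3$.

If $C=E_4$, take $s(C,\0)$ with $\lambda=3/(3+16\kappa)$ and $\nu=\frac14(1-\lambda)$. The polynomials in Table \ref{tab} are
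\[
(X-1)(X-\tfrac12\lambda),\qquad(X-\lambda)(X-\tfrac12\lambda)-\tfrac16\lambda(1-\lambda),\qquad X-\lambda+\tfrac12.
\]
So this is a primitive axis unless $\lambda\in\{2,\frac32,\frac85\}$, that is, $\kappa\in\{-\frac3{32},-\frac1{16},-\frac9{128}\}$. These values are not in (\ref{list}).

Otherwise $w\ge4$, and we take a $1$-split idempotent on $\alpha$. Here $u=w/(w-2)$ and $(1-u^2)(1-aw)=-2(w-1)/(w-2)^2\ne\frac14,-2$. Since $x(\beta)-x(\alpha+\beta)=\pm u$, we have
\[
d_\beta=\frac{1-16\kappa(w-1)}{4(w-2)^2}.
\]
If this is $0$ or $\frac94$, then $\kappa$ is rational, with $0<\kappa\le\frac1{48}$ or $\kappa\le-\frac{35}{48}$. Neither is possible under (\ref{list}), so Proposition \ref{split} applies.
\end{proof}

\begin{lemma}\label{sep}
If $a=1$ and $i\ne j$ are equivalent coordinates, then there is a primitive axis with $x_i\ne x_j$.
\end{lemma}
\begin{proof}
As $C$ is not projective, $w\ge4$. Choose $\alpha\in C^*$ containing $i$ and $j$. The $1$-split idempotent with $Q=\{i\}$ has $d_\beta=u^2+\kappa(1-u^2)$, where $u=\frac{1-w}{w-2}$. By (\ref{aone}), it is a primitive axis unless
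\begin{equation}\label{k1}
\kappa=\frac{(w-1)^2}{2w-3}\qquad\text{or}\qquad\kappa=\frac{(5w-8)(4-w)}{4(2w-3)}.
\end{equation}
So assume (\ref{k1}). If $w\ge6$, take a $2$-split idempotent with $i\in Q$ and $j\notin Q$. Now $u=\frac{1-w}{w-4}$, $u^2-1=3(2w-5)/(w-4)^2$ and $x(\beta)-x(\alpha+\beta)\in\{0,\pm2u\}$. So if some $d_\beta$ is $0$ or $\frac94$, then $12(2w-5)\kappa$ is an integer. But $2w-3$ is coprime to $2$, $2w-5$, $w-1$ and $5w-8$, and $\gcd(2w-3,w-4)$ divides $5$. Hence $2w-3$ would divide $15$, which is impossible for even $w\ge6$.

This leaves $w=4$ and $\kappa=\frac95$, where $C$ is $E_3$ or $E_4$ with every coordinate doubled. Normalise $b=1$. Choose a two-dimensional subcode $D\not\ni\1$ whose support contains $i$. This support consists of three classes of size two. Split it into transversals $P$ and $Q$. By (\ref{idem}),
\[
x:=\lambda t_P+(1-\lambda)t_Q-\tfrac32\sum_{\beta\in D^*}e^\beta,\qquad\text{where }\lambda(1-\lambda)=\tfrac52,
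\]
is an idempotent, and $x_i\ne x_j$. Each vector in $\F^3$, indexed by the classes, determines elements $u_P,u_Q\in T$ supported on $P$ and $Q$. For a constant vector, and for a vector with sum zero, $\langle u_P,u_Q,\hat u_P\rangle$ is $\ad_x$-invariant. The characteristic polynomials are, respectively,
\begin{align*}
(X^2-X+\tfrac52)(X+1)-5(2X-1)&=(X-1)(X^2+X-\tfrac{15}2),\\
(X^2-X+\tfrac52)(X-\tfrac72)-\tfrac54(2X-1)&=X^3-\tfrac92X^2+\tfrac72X-\tfrac{15}2.
\end{align*}
The first is square-free. So is the second, since its derivative has no rational root, and it does not vanish at $1$. If $C\ne D$, the other two $t_l$ have eigenvalue $0$, and $\ad_x$ acts on $U_{\1+D}$ as $I-\frac32(J-I)$, which is diagonalisable with eigenvalues $-2,\frac52,\frac52$. So $x$ is a primitive axis.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}$, part $1$]
The first hypothesis of Lemma \ref{gen} is supplied by the small idempotents if (\ref{bad}) fails, and by Lemmas \ref{good}, \ref{nothalf} and \ref{half} if it holds. The second is Lemma \ref{sep}.
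\end{proof}

\section{Automorphisms}\label{sec:aut}

Let $G:=M{:}\Aut(C)\le\Aut(A)$. Our plan is to find all the possible images of a toral idempotent.

\begin{lemma}\label{stab}
The stabiliser of $T$ in $\Aut(A)$ is $G$.
\end{lemma}
\begin{proof}
An automorphism $g$ stabilising $T$ permutes the $t_i$, and hence their joint eigenspaces. These are the lines $\F t_i$ and $\F e^\alpha$, except that $\F t_i$ and $\F e^{\alpha}$ merge when $a=1$ and $\alpha=\{i\}$. In that case, $\F e^\alpha$ is the only other line in $\langle t_i,e^\alpha\rangle$ whose square lies in $\F t_i$. So the permutation induced by $g$ lies in $\Aut(C)$, and we may assume that $g$ fixes $T$ pointwise and $ge^\alpha=\chi(\alpha)e^\alpha$.

Then $\chi(\alpha)=\pm1$, and $\chi(\alpha+\beta)=\chi(\alpha)\chi(\beta)$ for $\beta\ne\alpha,\alpha^c$. Since $\alpha+\beta=\alpha^c+\beta^c$, the product $\chi(\alpha)\chi(\alpha^c)$ is independent of $\alpha$. Taking it to be $\chi(\1)$ extends $\chi$ to a character of $C$.
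\end{proof}

We use two trace forms, which are standard invariants of a commutative algebra (see, for example, \cite{Fox}). Define $\Theta:A\to A$ by $(\Theta f,f')=\tr(\ad_f\ad_{f'})$. It commutes with every automorphism which preserves the Frobenius form.

\begin{lemma}\label{trace}
We have $\tr(\ad_f)=(1+ah)(t,f)$ and
\[
\Theta e^\alpha=\big(2a^2|\alpha|+2a\kappa(h-1)\big)e^\alpha.
\]
If $i$ and $j$ are unrepeated, then $\Theta(t_i-t_j)=(1+\frac14a^2N)(t_i-t_j)$.
\end{lemma}
\begin{proof}
The first formula is clear on the standard basis. Since $\Theta$ commutes with $M$, it preserves $T$ and each $\F e^\alpha$. Now use
\[
\tr(\ad_{e^\alpha}^2)=2ac|\alpha|+(2h-2)b^2,\quad\tr(\ad_{t_i}\ad_{t_j})=\delta_{ij}+a^2|\{\alpha\in C^*:i,j\in\alpha\}|.\qedhere
\]
\end{proof}

\begin{lemma}\label{inner}
Let $x$ be an idempotent and $\alpha,\beta,\gamma\in C^*$ with $\alpha+\beta=\gamma$. Then
\begin{align*}
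(xt_i,xt_j)&=\delta_{ij}x_i^2+ac\textstyle\sum_{\alpha'\ni i,j}y_{\alpha'}^2,\\
(xt_i,xe^\alpha)&=cy_\alpha(x_i+\tfrac12)\qquad\text{if }i\in\alpha,\\
\tfrac ac(xe^\alpha,xe^\alpha)&=ac|\alpha|y_\alpha^2+a^2x(\alpha)^2+b^2\textstyle\sum_{\alpha'\ne\alpha,\alpha^c}y_{\alpha'}^2,\\
\tfrac ac(xe^\alpha,xe^\beta)&=(ac|\alpha\cap\beta|-b^2)y_\alpha y_\beta-b^2y_{\alpha^c}y_{\beta^c}\\
&\qquad+by_\gamma\big(1+2ax(\alpha\setminus\gamma)-ax(\gamma)\big).
\end{align*}
\end{lemma}
\begin{proof}
Expand using (\ref{ad}); the first and third are immediate. In the second, we meet the sum $\sum_{\alpha'\ni i}y_{\alpha'}y_{\alpha+\alpha'}$. It is half the sum over all $\alpha'\in C$, which is given by (\ref{idem}). In the fourth, we meet $\sum_{\alpha'\in C^*}y_{\alpha+\alpha'}y_{\beta+\alpha'}$. Adding the terms with $\alpha'=\0,\1$ turns this into the sum in (\ref{idem}) for $\gamma$. Finally, use $x(\alpha)+x(\beta)=2x(\alpha\setminus\gamma)+x(\gamma)$.
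\end{proof}

Until the end of the proof of Proposition \ref{casehalf}, suppose that $g\in\Aut(A)-G$. By Lemma \ref{stab}, $x:=gt_l\notin T$ for some $l$. Put $S:=S(x)\neq\emptyset$, let $\Omega$ be the union of the words in $S$, and now write $m:=|\Omega|$.

\begin{lemma}\label{eqs}
The automorphism $g$ preserves the Frobenius form, and it fixes $t$ if $1+ah\ne0$. Moreover, the following hold.
\begin{enumerate}
\item[\textup{(a)}] $ac\sum_{\alpha\ni i,j}y_\alpha^2=(1-a)x_ix_j$ for $i\ne j$.
\item[\textup{(b)}] If $a\ne\frac12$, then for distinct $i,j\in\Omega$ we have $c\sum_{\alpha\ni i,\,\alpha\not\ni j}y_\alpha^2=\frac a4$, and $x_i=\frac a2$ for all $i\in\Omega$.
\item[\textup{(c)}] $a^2x(\alpha)(1-x(\alpha))=b^2\sum_{\gamma\ne\alpha,\alpha^c}y_\gamma^2+c\big(a|\alpha|-\frac{1-a}a\big)y_\alpha^2$ for $\alpha\in C^*$.
\item[\textup{(d)}] If $\alpha,\beta,\gamma\in C^*$ and $\alpha+\beta=\gamma$, then
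\begin{multline*}
by_\gamma\big(2ax(\alpha\setminus\gamma)-ax(\gamma)+1-a\big)\\=\big(\tfrac{1-a}ac+b^2-ac|\alpha\cap\beta|\big)y_\alpha y_\beta+b^2y_{\alpha^c}y_{\beta^c}.
\end{multline*}
\item[\textup{(e)}] If $\gamma\in S$, $\alpha\in C^*$ and $\alpha,\alpha^c\notin S$, then $2ax(\alpha\setminus\gamma)=ax(\gamma)+a-1$.
\item[\textup{(f)}] If $\alpha\in S$ and $a(\alpha_i-\alpha_j)\ne x_i-x_j$ for some unrepeated $i,j$, then
\[
2a^2|\alpha|+2a\kappa(h-1)=1+\tfrac14a^2N.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
As $A$ is simple, Schur's lemma shows that its Frobenius form is unique up to a scalar. So $g$ multiplies the form by some $\vartheta\ne0$. For all $f\in A$, we have $t_l(t_lf)-at_lf=(1-a)(t_l,f)t_l$. Hence
\begin{equation}\label{star}
(xf,xf')-a(xf,f')=k(x,f)(x,f'),\qquad\text{where }k:=(1-a)/\vartheta.
\end{equation}
By Lemma \ref{inner}, the pair $(t_i,t_i)$ gives $(1-a-k)x_i^2=0$. The pair $(t_i,e^\alpha)$, with $i\in\alpha\in S$, gives
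\begin{equation}\label{xi}
(1-k/a)x_i=a-\tfrac12\qquad\text{for }i\in\Omega.
\end{equation}
If $1+ah\ne0$, invariance of the trace gives $(t,gf)=(t,f)$ for all $f$, so $gt=\vartheta t$. As $t$ is idempotent, $\vartheta=1$. If $1+ah=0$, then $a\ne1,\frac12$. So $x_i\neq0$ on $\Omega$ by (\ref{xi}), whence $k=1-a$ and again $\vartheta=1$.

Now (a), (c) and (d) are (\ref{star}) for the pairs $(t_i,t_j)$, $(e^\alpha,e^\alpha)$ and $(e^\alpha,e^\beta)$, and (e) is a special case of (d). For (b), equation (\ref{xi}) gives $x_i=\frac a2$, and we combine (a) with (\ref{idem}).

For (f), note that $\chi_lf=f-\frac2a(t_lf-(t_l,f)t_l)$. So the isometric automorphism $\sigma:=g\chi_lg^{-1}$ is given by $\sigma f=f-\frac2a(xf-(x,f)x)$. The coefficient of $e^\alpha$ in $\sigma(t_i-t_j)$ is
\[
-\tfrac2ay_\alpha\big(a(\alpha_i-\alpha_j)-(x_i-x_j)\big)\ne0.
\]
Since $\sigma$ commutes with $\Theta$, the two eigenvalues in Lemma \ref{trace} are equal.
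\end{proof}

In the next three proofs, (a)--(f) refer to this lemma.

\begin{proposition}\label{traceless}
We have $1+ah\ne0$. Consequently $\sum x_i=1$, and every word of $S$ has weight $1/a$.
\end{proposition}
\begin{proof}
Suppose that $a=-1/h$. By (a) and (b), $x_i=\frac a2$ on $\Omega$ and $x_i=0$ elsewhere, and the coordinates in $\Omega$ are unrepeated. So the coordinates in a word $\gamma\in S$ are distinct linear functionals on $C$ taking the value $1$ at $\gamma$. Therefore
\begin{equation}\label{wt}
|\gamma|\le N/2\le h+1\qquad\text{for }\gamma\in S.
\end{equation}
By (f), all words of $S':=S-\{\Omega\}$ have the same weight $w<m$.

First suppose that $\Omega\notin S$. Fix $i\in\Omega$ and sum (b) over $j\in\Omega-\{i\}$. As $c\sum_{\alpha\ni i}y_\alpha^2=\frac14a(2-a)$, we get $(m-w)(2-a)=m-1$. That is,
\[
w=(m-w)+1+(m-w)/h.
\]
So $h$ divides $m-w$ and $w\ge h+2$, contradicting (\ref{wt}).

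So $\gamma:=\Omega$ lies in $S$. Since $\gamma\ne\1$ and $h\ge2$, we may choose $\alpha\in C^*-\{\gamma^c\}$ containing a coordinate outside $\Omega$. Then $\alpha\notin S$. If also $\alpha^c\notin S$, then (e) gives $m=2(1-a)/a^2=2h(h+1)$, contradicting (\ref{wt}). Hence $\1\in C$ and $\alpha^c\in S'$, so $m\ge2$. Applying (c) to $\gamma^c$ gives $\sum_{\beta\in S'}y_\beta^2=0$. However, summing (b) over all ordered pairs gives
\[
w(m-w)c\sum_{\beta\in S'}y_\beta^2=\tfrac14m(m-1)a\ne0.
\]

This contradiction shows that $1+ah\ne0$, so $g$ fixes $t$. Thus $(t,x)=1$ and $tx=x$, which give the last two claims.
\end{proof}

\begin{proposition}\label{caseRM}
If $a\ne\frac12$, then $c=4b^2$, $C$ is a first order Reed--Muller code of length $n\ge8$, and $a=\frac2n$. With the normalisation $(b,c)=(\frac12,1)$, there is $\chi\in M$ such that $x$ equals
\[
s_\chi:=\frac1n\Big(t+\sum_{\alpha\in C^*}\chi(\alpha)e^\alpha\Big).
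\]
\end{proposition}
\begin{proof}
Let $w=1/a$, a positive integer. We have $x_i=\frac1{2w}$ on $\Omega$, and $x_i\in\{0,1\}$ elsewhere by (\ref{idem}). Since $\sum x_i=1$, we see that $x_i=0$ off $\Omega$ and $m=2w$. If $\alpha\in C^*$ has $\alpha,\alpha^c\notin S$, then (e) gives $|(\alpha\setminus\gamma)\cap\Omega|=\frac12w(3-2w)$, which is not a non-negative integer. So $S$ contains $\alpha$ or $\alpha^c$ for every $\alpha\in C^*$.

If $\1\notin C$, then $S\cup\{\0\}=C$. If there is a coordinate $j\notin\Omega$, then $S\cup\{\0\}$ is the set of words vanishing at $j$. In either case $S\cup\{\0\}$ is a linear code with support of size $2w$, so its average weight is $w$. This is absurd, as one word has weight $0$ and the rest have weight $w$.

So $\1\in C$, $n=2w$ and $C$ has constant weight $w$. It is projective by (b), so it is a first order Reed--Muller code. Also $n\geq8$, as $C$ is admissible and $a\ne\frac12$. Substituting $N=2n$ and $h=n-1$ in (f) gives $4\kappa(1-a)=1-a$, so $\kappa=\frac14$.

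Now (c) says that $(2-w)y_\alpha^2-\frac14(y_\alpha^2+y_{\alpha^c}^2)$ is independent of $\alpha\in C^*$. Comparing $\alpha$ with $\alpha^c$ gives $y_\alpha^2=y_{\alpha^c}^2$, and then all the $y_\alpha^2$ are equal. By the first equation in (\ref{idem}), $\chi(\alpha):=ny_\alpha=\pm1$. The second says that $(2n-4)\chi(\alpha)$ is the sum of the $2n-4$ signs $\chi(\beta)\chi(\alpha+\beta)$, so they all equal $\chi(\alpha)$. As in Lemma \ref{stab}, $\chi$ extends to a character.
\end{proof}

\begin{proposition}\label{casehalf}
If $a=\frac12$, then $c=4b^2$ and $C$ is as in case $2$ of Theorem $\ref{T4}$.
\end{proposition}
\begin{proof}
All words of $S$ have weight $2$, and (a) reads $cy_{\{i,j\}}^2=x_ix_j$, where the left side is $0$ if $\{i,j\}\notin S$. So $\Omega=\{i:x_i\ne0\}$, and $S$ consists of all pairs in $\Omega$. We will show that $\kappa=\frac14$, that the coordinates in $\Omega$ are unrepeated, and that $(N,\varepsilon)$ is $(4,0)$ or $(8,1)$. This suffices, since the projective codes with these parameters are $E_3$, $\F_2^3$ and $E_4$.

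Suppose that $\Omega=\gamma=\{i,j\}$. For $\alpha\in C^*-\{\gamma,\gamma^c\}$, (c) gives $x(\alpha)(1-x(\alpha))=4\kappa x_ix_j\ne0$. As $x_i+x_j=1$, every such $\alpha$ meets $\gamma$ exactly once, and $\kappa=\frac14$. So $i$ and $j$ are unrepeated, and the kernel of the non-zero functional $\alpha\mapsto\alpha_i+\alpha_j$ has order $2+2\varepsilon$, as required.

Now let $m\ge3$, and choose distinct $i,j,j'\in\Omega$. The words of $S$ show that the coordinates in $\Omega$ are unrepeated. If some $\alpha\in C$ lay outside $\langle S,\1\rangle$, we could apply (e), with $\gamma=\{i,j\}$, to both $\alpha$ and $\alpha+\{i,j'\}$. Subtracting would give $x_{j'}=0$. Hence $C\subseteq\langle S,\1\rangle$.

Part (f) applies to at least one of the words $\{i,j'\}$ and $\{j,j'\}$, and gives $\kappa=N/(16(h-1))$. If $m\ge4$ and $n\ge5$, then (d) for disjoint $\alpha,\beta\in S$ gives $\kappa=-1$, a contradiction. So $m=3$ or $m=n=4$. Hence $(N,\varepsilon)$ is $(4,0)$ or $(8,1)$, and $\kappa=\frac14$.
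\end{proof}

This proves that $\Aut(A)=G$ outside the two cases of Theorem \ref{T4}. It also shows that $t$ is always fixed by $\Aut(A)$. The claims about the two exceptional cases are proved in Sections \ref{ex:O2} and \ref{ex:RM}.

\subsection{Algebras of Jordan type}

\begin{proof}[Proof of Corollary $\ref{C1}$]
The algebra $A_{E_3}(\frac12,\frac12,1)$ is the Jordan algebra of symmetric $3\times3$ matrices, which is of Jordan type $\frac12$ \cite[Section 5.2]{CMR}. The Reed--Muller algebras are treated in Section \ref{ex:RM}.

Conversely, let $A$ be of Jordan type $\eta$. It has an axis $x\notin T$ of this type, with Miyamoto involution $\sigma$. Note that $xf\in\F x$ whenever $\sigma f=f$. We first show that $A$ is one of the exceptions in Theorem \ref{T4}.

If not, then $\sigma\in G$, so $\sigma$ induces a permutation $\pi$ of the coordinates with $\pi^2=1$. As $t_i-t_{\pi(i)}\in A_\eta$, equation (\ref{ad}) shows that every word of $S(x)$ is $\pi$-invariant. Let $O$ be any orbit of $\pi$ contained in some word of $S(x)$. Then
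\[
xt_O=\sum_{i\in O}x_it_i+a|O|\sum_{\alpha\supseteq O}y_\alpha e^\alpha
\]
lies in $\F x$, so it equals $a|O|x$. Thus every word of $S(x)$ contains $O$, and $x_j=0$ for $j\notin O$. As $O$ was arbitrary, $S(x)$ consists of a single word $\gamma$. By (\ref{idem}), $x_i\ne0$ for $i\in\gamma$, so $\gamma=O$ and $a|\gamma|=1$.

For $\beta\in C^*-\{\gamma,\gamma^c\}$, the block of $\ad_x$ on $\langle e^\beta,e^{\beta+\gamma}\rangle$ has the form (\ref{pair}). It is diagonalisable, is not scalar and does not have the eigenvalue $1$. So its eigenvalues are $0$ and $\eta$, and
\[
a^2x(\beta)x(\beta+\gamma)=b^2y_\gamma^2\ne0.
\]
Hence $\gamma=\{i,j\}$ has weight $2$, $a=\frac12$, and each such $\beta$ meets $\gamma$ exactly once. By (\ref{idem}), $x_i+x_j=1$ and $cy_\gamma^2=x_ix_j$, so $\kappa=\frac14$. As in the proof of Proposition \ref{casehalf}, $A$ is exceptional after all.

It remains to show that, in case $2$ of Theorem \ref{T4}, $C$ must be $E_3$ or $E_4$. Let $x$ be any primitive axis of Jordan type $\eta$. Since $t$ is fixed by all automorphisms, $tx\in\F x$. Suppose that every $x_i$ is zero, so that $\tr(\ad_x)=0$. Take $i\in\alpha\in S(x)$. Then $t_i\in x^\perp=A_0\oplus A_\eta$, so $(xt_i,xe^\alpha)=\eta(xt_i,e^\alpha)$. By Lemma \ref{inner}, $\eta=\frac12$, which makes the trace positive. This contradiction shows that some $x_i\ne0$, and so $tx=x$. Since these axes span $A$, the element $t$ is the identity. So $C$ has constant weight $2$ and is $E_3$ or $E_4$. The latter is the first order Reed--Muller code of length $4$.
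\end{proof}

\section{Examples}\label{sec:ex}

In all of our examples $(b,c)=(\frac12,1)$.

\subsection{The complete code $\F_2^3$}

Let $C=\F_2^3$ and $a=\frac12$. Identify $t_i$ with the matrix unit $E_{ii}$, $e^{\{i,j\}}$ with $E_{ij}+E_{ji}$, and $e^{\{i\}}$ with the $i$th standard column vector. Then $A=\mathrm{Sym}_3(\F)\oplus\F^3$, with product
\[
(X+v)\cdot(Y+v')=\tfrac12(XY+YX+vv'^{\top}+v'v^\top)+\tfrac12(Xv'+Yv).
\]

\begin{proof}[Proof of Theorem $\ref{T2}$, part $2$]
We show that every semisimple idempotent lies in the proper subalgebra $\mathrm{Sym}_3(\F)$. Let $x=X+v$ be an idempotent with $v\ne0$, and put $V:=vv^\top\neq0$. Then $Xv=v$ and $X-X^2=V$. Applying the second equation to $v$ gives $v^\top v=0$. Hence $P:=X+V$ is a symmetric matrix with $P^2=P$ and $Pv=v$.

Choose $u_0$ with $u_0^\top v=1$, and put $u:=Pu_0$. Then $u^\top v=1$ and $Xu=u-v$. For $f:=uu^\top+(u-v)\in A$, the product formula gives
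\[
x\cdot f=f-V,\qquad x\cdot V=V.
\]
So $\ad_x$ is not diagonalisable.
\end{proof}

\subsection{Repeating coordinates of $E_3$, $\F_2^3$ and $E_4$}\label{ex:O2}

Let $a=\frac12$ and let $C$ be as in case $2$ of Theorem \ref{T4}, with the coordinates $1$ and $2$ unrepeated. Then $\gamma:=\{1,2\}\in C^*$, and we identify $\langle t_1,t_2,e^\gamma\rangle$ with $\mathrm{Sym}_2(\F)$ as above. The words of $C^*-\{\gamma,\gamma^c\}$ are $\{1\}\cup R$ and $\{2\}\cup R$. Here $R$ takes one value if $\1\notin C$, and otherwise runs over the two parts $R,R'$ of a partition of $\gamma^c$. The two corresponding basis vectors span a copy $\{v_R:v\in\F^2\}$ of $\F^2$. For $X\in\mathrm{Sym}_2(\F)$ and $i\in R$, we have
\begin{gather*}
X\cdot v_R=\tfrac12(Xv)_R,\qquad t_i\cdot v_R=\tfrac12v_R,\qquad e^{\gamma^c}\cdot v_R=\tfrac12v_{R'},\\
u_R\cdot v_R=\tfrac12(uv^\top+vu^\top)+(u^\top v)t_R,\qquad u_R\cdot v_{R'}=\tfrac12(u^\top v)e^{\gamma^c}.
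\end{gather*}
The other $t_i$ with $i\geq3$ annihilate $v_R$, while $e^{\gamma^c}$ and all the $t_i$ with $i\ge3$ annihilate $\mathrm{Sym}_2(\F)$. Hence $O_2(\F)$ acts faithfully on $A$ by automorphisms. It acts by conjugation on $\mathrm{Sym}_2(\F)$, naturally on each copy of $\F^2$, and trivially on the remaining basis vectors.

\subsection{First order Reed--Muller codes}\label{ex:RM}

Let $C$ be the first order Reed--Muller code of length $n\ge4$ and let $a=\frac2n$. Then $|M|=2n$, and $\chi_1,\dots,\chi_n$ are precisely the characters with $\chi(\1)=-1$. The elements $s_\chi$ of Proposition \ref{caseRM} are idempotents by (\ref{smap}). Consider the three sets of size $n$
\[
\mathcal T_0:=\{t_1,\dots,t_n\},\qquad\mathcal T_\pm:=\{s_\chi:\chi(\1)=\pm1\},
\]
and call the triples $\{t_i,s_{\chi_j},s_{\chi_i\chi_j}\}$ \emph{lines}. Two idempotents from different sets lie on a unique line.

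\begin{lemma}\label{lines}
Distinct idempotents in the same set have product zero. If $\{f,f',f''\}$ is a line, then $ff'=\frac1n(f+f'-f'')$.
\end{lemma}
\begin{proof}
By (\ref{ad}), $t_is_\chi=\frac1n(t_i+s_\chi-s_{\chi\chi_i})$. Using the action of $M$, it remains to compute $s_1s_\psi$ for $\psi\ne1$. Orthogonality of characters gives
\[
\sum_{\alpha\in C^*}\psi(\alpha)\alpha_j=-\psi(\1)-n\delta_{\psi,\chi_j},\qquad\sum_{\beta\notin\langle\gamma,\1\rangle}\psi(\beta)=-(1+\psi(\1))(1+\psi(\gamma))
\]
for $\gamma\in C^*$. Since $t$ is the identity, it follows that
\[
n^2s_1s_\psi=(1-\psi(\1))\Big(t+\tfrac12\sum_{\gamma\in C^*}(1+\psi(\gamma))e^\gamma\Big)-n\sum_j\delta_{\psi,\chi_j}t_j.
\]
This is $0$ if $\psi(\1)=1$, and it is $n(s_1+s_\psi-t_i)$ if $\psi=\chi_i$.
\end{proof}

These $3n$ idempotents span $A$, which has dimension $3n-2$. Each of the three sets has sum $t$, and this accounts for all the linear relations. The permutation which swaps $t_i$ with $s_{\chi_i}$ for all $i$, and fixes $\mathcal T_+$ pointwise, preserves both the relations and the lines. So it extends to an automorphism.

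As $M$ is transitive on the $s_\chi$, all $3n$ idempotents are conjugate to toral ones. Hence $A$ is of Jordan type $\frac2n$. Indeed, Lemma \ref{lines} presents it as a quotient of a Matsuo algebra in the sense of \cite{HRS2}. This completes the proof of Corollary \ref{C1}.

Finally, let $n\ge8$. By Proposition \ref{caseRM}, the image of $t_l$ under an automorphism is either some $s_\chi$, or a primitive axis in $T$ and hence some $t_i$. So, by Lemma \ref{lines}, every automorphism takes $\mathcal T_0$ to one of $\mathcal T_0$, $\mathcal T_+$ and $\mathcal T_-$. All three occur, since the automorphism above takes $\mathcal T_0$ to $\mathcal T_-$, and $\chi_1$ swaps $\mathcal T_+$ with $\mathcal T_-$. By Lemma \ref{stab}, $G$ has index $3$ in $\Aut(A)$, completing the proof of Theorem \ref{T4}.

For $n=8$, this shows that the group $2^6{:}(PSL_3(2)\times S_3)$ found in \cite[Section 5.3]{CMR} is the whole of $\Aut(A)$. It is also the automorphism group of the Hamming code VOA \cite{MM}.

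\end{document}
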